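\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Cor}[Lem]{Corollary}

\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\ox}{\otimes}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Direct images of general vector bundles and short homomorphisms of Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Beauville conjectured that, under a covering $Y\to X$ of complex curves, a general vector bundle has semistable direct image if $X$ has genus $g=1$, and stable direct image if $g\geq 2$. We prove this, in every rank and degree, for each covering whose norm map is not a sum of two short homomorphisms of Jacobians. In particular, a covering of degree $n$ can violate the conjecture only if $Y$ has a generating map to the Jacobian of $X$ of degree at most $ng/2$. For arbitrary coverings with $g\geq2$, we show that a subbundle violating the stability of the direct image of a general line bundle has rank and corank larger than $(n/10)^{2/3}$. We do not settle the conjecture for all coverings.
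\end{abstract}

\section{Introduction}

Direct images of line bundles are a classical source of vector bundles on curves. Beauville, Narasimhan and Ramanan \cite{BNR} showed that a general stable bundle is obtained this way from a suitably chosen covering. Later, Beauville \cite{B1}, \cite{B2} asked what happens if the covering is given in advance, and proposed the following answer.

\medskip
\noindent{\bf Conjecture.} \emph{Let $\pi\colon Y\to X$ be a finite map of smooth, connected, projective complex curves, and $g$ the genus of $X$. If $V$ is a general vector bundle on $Y$, of any given rank and degree, then $\pi_*V$ is semistable if $g=1$ and stable if $g\geq 2$.}
\medskip

In \cite{B1} he treated \'etale coverings, coverings whose degree is small compared with $g$, and line bundles of small Euler characteristic. Analogous statements for the Frobenius map in positive characteristic are due to Mehta and Pauly \cite{MP} and to Sun \cite{Sun}.

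More recently, Coskun, Larson and Vogt \cite{CLV2} proved the conjecture for a general member of each component of the Hurwitz space. Their theorem does not say whether a given covering satisfies it, and their survey \cite{CLV3} records the question for arbitrary coverings as open.

Here we give a condition that applies to an individual covering, and depends only on the induced map of Jacobians. Let $n$ be the degree of $\pi$. For a homomorphism $\varphi\colon J_Y\to J_X$, let $\varphi^\dagger$ be its adjoint with respect to the principal polarizations. We call $\varphi$ a \emph{splitting of $\pi$ of index $k$} if $k$ is an integer and
$$
0<k<n,\qquad \varphi\pi^*=k,\qquad \varphi\varphi^\dagger\leq k.
$$
Our main result, Theorem \ref{main}, states that the conjecture holds for every covering that has no splitting. There are no hypotheses on the ramification, on the monodromy, or on the multiplicity of $J_X$ as an isogeny factor of $J_Y$. Because of the inequality, only finitely many homomorphisms have to be examined.

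For instance, the map $Y\to J_X$ induced by $\pi$ has degree $ng$ with respect to the theta divisor. By Corollary \ref{half}, the conjecture holds unless there is another generating map $Y\to J_X$ with at most half that degree.

We must stress that this is a partial result: Theorem \ref{main} leaves undecided the coverings that do have splittings. What we prove for all coverings with $g\geq2$ is weaker. By Theorem \ref{ranks}, a subbundle violating the stability of the direct image of a general line bundle has rank and corank larger than $(n/10)^{2/3}$.

Several of the ideas we use have appeared elsewhere. The determinant of a canonical subbundle is viewed as a map of Picard varieties in \cite{CLV1}, Prop.~3.2, where a divisibility is derived from its equivariance. We combine this with Moriwaki's relative form \cite{Mo} of Bogomolov's inequality. The use of Serre duality on a subbundle that persists under deformations is in the spirit of Landesman and Litt \cite{LL}. Lemma \ref{ray} is a bound of the kind first considered by Raynaud \cite{Ra}, and may be known.

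The paper is organized as follows. Section \ref{prel} fixes notation and states the results we quote. In Section \ref{det} we obtain a splitting from a canonical subbundle of the direct image. In Section \ref{dec} we show that, for $g\geq2$, the direct image is indecomposable, so that it has such a subbundle whenever it is not stable. Section \ref{small} deals with subbundles of small rank. In Section \ref{crit} we put these results together.

\section{Bundles and Jacobians}\label{prel}

\subsection{Coverings}

We work over $\mathbb C$. A \emph{curve} is smooth, connected and projective. Throughout, $\pi\colon Y\to X$ is a map of curves of degree $n\geq2$. The genus of $X$ is $g\geq1$, and that of $Y$ is $g_Y$. If $g_Y=1$ then $\pi$ is \'etale and the conjecture is known \cite{B1}. So we assume $g_Y\geq2$.

The slope of a bundle $E$ is denoted $\mu(E)$. If $L$ is a line bundle of degree $d$ on $Y$, then $\chi(\pi_*L)=\chi(L)$, whence
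\begin{equation}\label{slope}
\mu(\pi_*L)=g-1+\frac{d+1-g_Y}{n}.
\end{equation}
Pullbacks under $\pi$ of semistable bundles are semistable.

Let $M(r,d)$ be the moduli space of stable bundles of rank $r$ and degree $d$ on $Y$. It is irreducible, and the fibers of $\det\colon M(r,d)\to\Pic^d(Y)$ are unirational; see \cite{Se}. A property holds for a \emph{general} bundle if it holds on a dense open subset of $M(r,d)$.

\subsection{Homomorphisms}

Let $\theta_X$ and $\theta_Y$ be the principal polarizations of $J_X$ and $J_Y$. Given $\varphi\colon J_Y\to J_X$, the endomorphisms $\varphi\varphi^\dagger$ and $\varphi^\dagger\varphi$ act on the tangent spaces as semipositive Hermitian operators, with the same nonzero eigenvalues. We write $\varphi\varphi^\dagger\leq k$ if these eigenvalues are at most $k$. Equivalently, the class $k\theta_Y-\varphi^*\theta_X$ is nef.

The \emph{degree} of a map $u\colon Y\to J_X$ is that of $u^*\theta_X$. We say that $u$ is \emph{generating} if the induced homomorphism $\varphi\colon J_Y\to J_X$ is surjective. Since $Y$ has class $\theta_Y^{g_Y-1}/(g_Y-1)!$ in $J_Y$, we have
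\begin{equation}\label{degree}
\deg(u^*\theta_X)=\tr(\varphi\varphi^\dagger),
\end{equation}
the trace being taken on the tangent space of $J_X$.

Let $\nu\colon J_Y\to J_X$ be the norm map. Then $\nu^\dagger=\pi^*$ and $\nu\nu^\dagger=n$. If $\varphi$ is a splitting of index $k$, then $\varphi\nu^\dagger=\nu\varphi^\dagger=k$, and hence
$$
(\nu-\varphi)(\nu-\varphi)^\dagger=n-2k+\varphi\varphi^\dagger\leq n-k.
$$
Thus $\nu-\varphi$ is a splitting as well, of index $n-k$.

\subsection{Two inequalities}

The first is Hirschowitz's bound; see \cite{Hi} and \cite{CH}. Assume $g\geq2$. If $F$ is a bundle of rank $k$ on $X$ and $1\leq w\leq k$, then $F$ has a subbundle $W$ of rank $w$ with
$$
w\deg F-k\deg W\leq w(k-w)(g-1)+k-1.
$$
In particular,
\begin{equation}\label{hirsch}
\mu(F)-\mu(W)<\Big(1-\frac wk\Big)(g-1)+\frac1w.
\end{equation}

The second is the relative Bogomolov inequality \cite{Mo}. Let $B$ be a curve and $\G$ a torsion-free sheaf on $X\times B$ whose restriction $\G_b$ to $X\times\{b\}$ is semistable for a general $b\in B$. Then
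$$
2\rk(\G)\ch_2(\G)\leq c_1(\G)^2.
$$
We will use it in the following form.

\begin{Lem}\label{bog}
With $\G$ as above, let $\mu$ be the slope of $\G_b$, let $\beta$ be the degree of $\det\G$ on $\{x\}\times B$, and let $\psi\colon B\to\Pic(X)$ be the map given by $\det\G$. Then
$$
-\ch_2(\G)\geq\frac{\deg(\psi^*\theta_X)}{\rk(\G)}-\mu\beta.
$$
\end{Lem}

\begin{proof}
By the K\"unneth formula,
$$
c_1(\G)=\rk(\G)\mu\,[\{x\}\times B]+\beta\,[X\times\{b\}]+\gamma,
$$
where $\gamma\in H^1(X)\ox H^1(B)$. The class $\gamma$ is pulled back from the corresponding component of the Poincar\'e bundle, and thus $\gamma^2=-2\deg(\psi^*\theta_X)$; see \cite{ACGH}, Ch.~VIII, \S2. So
$$
c_1(\G)^2=2\rk(\G)\mu\beta-2\deg(\psi^*\theta_X).
$$
Substituting in Bogomolov's inequality, we get the statement.
\end{proof}

\section{Determinants}\label{det}

A bundle is \emph{polystable} if it is a direct sum of stable bundles of equal slopes. A bundle $E$ on $X$ that is not polystable has a \emph{canonical filtration}
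$$
0=F_0\subsetneq F_1\subsetneq\cdots\subsetneq F_s=E,\qquad s\geq2,
$$
defined as follows. If $E$ is not semistable, it is the Harder--Narasimhan filtration. If $E$ is semistable, then $s=2$ and $F_1$ is the sum of all the stable subbundles of slope $\mu(E)$. In both cases the quotients $F_i/F_{i-1}$ are semistable with nonincreasing slopes, and the filtration is compatible with tensor product by line bundles.

In a family of nonpolystable bundles over a variety, the canonical filtration of the geometric generic fiber is Galois invariant, and so descends to the function field. Thus the canonical filtrations of the fibers form a family over a dense open subset of the base.

\begin{Thm}\label{split}
Assume that $\pi_*V$ is not polystable for a general $V\in M(r,d)$. Let $F(V)$ be the first term of its canonical filtration. Then the following statements hold:
\begin{enumerate}
\item The rank of $F(V)$ is $rk$, for an integer $k$ with $0<k<n$.
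\item The covering $\pi$ has a splitting of index $k$.
\end{enumerate}
\end{Thm}

\begin{proof}
The assignment $V\mapsto\det F(V)$ is a rational map from $M(r,d)$ to a component of $\Pic(X)$. It is constant on the fibers of $\det$, as these are unirational. So it factors through a rational map on $\Pic^d(Y)$, which is a homomorphism up to translations. Hence there is a homomorphism $\varphi\colon J_Y\to J_X$ such that, in additive notation,
\begin{equation}\label{detF}
\det F(V\ox t)=\det F(V)+r\varphi(t)
\end{equation}
for $t\in J_Y$, whenever $V$ and $V\ox t$ lie in a certain dense open subset $U$ of $M(r,d)$.

Fix $V\in U$. For a general $N\in J_X$ we have $V\ox\pi^*N\in U$, and $F(V\ox\pi^*N)=F(V)\ox N$ by the projection formula. Comparing with \eqref{detF}, we see that $r\varphi\pi^*$ is multiplication by $\rk F(V)$. Since $\varphi\pi^*$ preserves the lattice $H_1(J_X,\mathbb Z)$, the number $k:=\rk F(V)/r$ is an integer, and $\varphi\pi^*=k$. Also, $0<k<n$, because $F(V)$ is a nonzero proper subbundle of a bundle of rank $rn$. This proves Statement 1.

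For Statement 2 it remains to see that $k\theta_Y-\varphi^*\theta_X$ is nef. Let $j\colon B\to J_Y$ be a map from a curve. We must show that
\begin{equation}\label{nef}
\deg(j^*\varphi^*\theta_X)\leq k\deg(j^*\theta_Y).
\end{equation}
Translating $j$ changes neither side. So we may assume that $V\ox j(b)\in U$ for a general $b\in B$.

Let $\mathcal P$ be the line bundle on $Y\times B$ corresponding to $j$, normalized to have degree 0 on the curves $\{y\}\times B$. Let $p\colon Y\times B\to Y$ be the projection, and put
$$
\E:=(\pi\times1_B)_*(p^*V\ox\mathcal P).
$$
The class $c_1(\mathcal P)$ lies in $H^1(Y)\ox H^1(B)$. Its square is $-2\deg(j^*\theta_Y)$, and it is orthogonal to the divisors pulled back from $Y$. The Grothendieck--Riemann--Roch formula gives therefore
\begin{equation}\label{chE}
\ch_2(\E)=-r\deg(j^*\theta_Y).
\end{equation}
Moreover, for a general $x\in X$, the restriction of $\E$ to $\{x\}\times B$ is a direct sum of line bundles of degree 0.

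Extend the canonical filtrations of the general $\E_b$ to a filtration of $\E$ by saturated subsheaves $\F_i$. The quotients $\G_i:=\F_i/\F_{i-1}$ satisfy the hypotheses of Lemma \ref{bog}. Let $\mu_i$, $\beta_i$ and $\psi_i$ be their invariants, as defined there. The sum $\beta_1+\cdots+\beta_i$ is the degree of the restriction of $\F_i$ to $\{x\}\times B$. For a general $x$, this restriction is a subsheaf of a semistable bundle of degree 0. Thus the sum is nonpositive, and it is zero for $i=s$. It follows that
\begin{equation}\label{abel}
\sum_{i=1}^s\mu_i\beta_i=\sum_{i=1}^{s-1}(\mu_i-\mu_{i+1})(\beta_1+\cdots+\beta_i)\leq0.
\end{equation}

Now add up the inequalities of Lemma \ref{bog} for the $\G_i$. By \eqref{chE} and \eqref{abel},
$$
r\deg(j^*\theta_Y)\geq\sum_{i=1}^s\frac{\deg(\psi_i^*\theta_X)}{\rk(\G_i)}\geq\frac{\deg(\psi_1^*\theta_X)}{rk}.
$$
By \eqref{detF}, the map $\psi_1$ is a translate of $r\varphi j$. Hence $\deg(\psi_1^*\theta_X)=r^2\deg(j^*\varphi^*\theta_X)$, and \eqref{nef} follows.
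\end{proof}

\section{Indecomposability}\label{dec}

\begin{Prop}\label{indec}
If $g\geq2$, then $\pi_*V$ is indecomposable for a general $V\in M(r,d)$.
\end{Prop}

\begin{proof}
Suppose not. Decomposability is a constructible condition. So there are a smooth variety $S$ and a family of bundles on $Y$ parameterized by $S$, dominating $M(r,d)$, whose direct image on $X\times S$ is a nontrivial direct sum. Let $V$ be the bundle at a general point of $S$, and write
$$
E:=\pi_*V=F\oplus Q.
$$
Let $P$ be the projector of $E$ onto $F$.

Put $\A:=\pi_*\mathcal End(V)$, a subsheaf of $\mathcal End(E)$. The map taking first-order deformations of $V$ to those of $E$ is the induced map
$$
H^1(X,\A)\longrightarrow\Ext^1(E,E).
$$
By generic smoothness, every first-order deformation of $V$ occurs in $S$. As the decomposition of $E$ extends along $S$, the components of the above map in $\Ext^1(F,Q)$ and $\Ext^1(Q,F)$ are zero.

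Let $x\in X$ be a general point and $z$ a local parameter at $x$. The fibers at $x$ are
$$
E|_x=\bigoplus_{\pi(y)=x}V|_y\quad\text{and}\quad\A|_x=\bigoplus_{\pi(y)=x}\End(V|_y).
$$
Fix $y$ above $x$, and let $a,b\in\End(V|_y)$. The principal parts $a/z$ and $b/z$ define classes in $H^1(X,\A)$. Their images in $\Ext^1(Q,F)$ and $\Ext^1(F,Q)$ vanish, so there are maps
$$
\sigma\colon Q\to F(x)\quad\text{and}\quad\tau\colon F\to Q(x)
$$
with principal parts $Pa(1-P)/z$ and $(1-P)bP/z$, respectively.

Since $g\geq2$ and $x$ is general, there is a regular differential $\omega$ on $X$ with a simple zero at $x$. Then $\tr(\sigma\tau)\,\omega$ is regular away from $x$, and has at most a simple pole at $x$. Its residue must vanish, that is,
$$
\tr\big(Pa(1-P)b\big)=0.
$$
Let $p(y)\in\End(V|_y)$ be the diagonal block of $P|_x$ corresponding to $y$. The last equation reads
$$
\tr\big(p(y)\,a\,(1-p(y))\,b\big)=0\quad\text{for all }a,b\in\End(V|_y).
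$$
Thus $p(y)a(1-p(y))=0$ for every $a$, and hence $p(y)=0$ or $p(y)=1$.

Now, $p$ is a rational section of $\mathcal End(V)$, and $Y$ is irreducible. So $p$ is identically 0 or identically 1. But then
$$
\rk F=\tr P=\sum_{\pi(y)=x}\tr p(y)
$$
is 0 or $rn$, a contradiction.
\end{proof}

\section{Subbundles of small rank}\label{small}

\begin{Lem}\label{ray}
Let $T$ be a semistable bundle of rank $w$ on $Y$. If $H^0(Y,T\ox L)\neq0$ for every $L\in\Pic^e(Y)$, then $\mu(T)+e\geq g_Y+1-w$.
\end{Lem}

\begin{proof}
For each line bundle $L$, let $S(L)\subseteq T$ be the subbundle such that $S(L)\ox L$ is the saturation of the subsheaf generated by $H^0(Y,T\ox L)$. Let $t_j$ be its rank for a general $L$ of degree $j$. Since $S(L)\subseteq S(L(y))$ for each $y\in Y$, we have
$$
1\leq t_e\leq t_{e+1}\leq\cdots\leq w.
$$
So $t_j=t_{j+1}$ for some $j$ with $e\leq j\leq e+w-1$. For a general $L$ of degree $j$ and general $y,y'\in Y$, it follows that
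$$
S(L)=S(L(y))=S(L(y-y')).
$$
The differences $y-y'$ generate $J_Y$. Hence $S:=S(L)$ is the same for all general $L$ of degree $j$.

Let $L'$ be a general line bundle of degree $j-1$, let $y$ be a general point, and put $L:=L'(y)$. The pair $(L,y)$ is general, so the sections of $S\ox L$ generate its fiber at $y$. Therefore
$$
H^1(Y,S\ox L')\longrightarrow H^1(Y,S\ox L)
$$
is an isomorphism. By duality, every section of $\omega_Y\ox(S\ox L')^*$ vanishes at $y$. As $y$ is general, there are no nonzero such sections. Thus $\chi(S\ox L')\geq0$, that is, $\mu(S)+j\geq g_Y$. Since $\mu(S)\leq\mu(T)$ and $j\leq e+w-1$, we are done.
\end{proof}

\begin{Lem}\label{gap}
Assume $g\geq2$. Let $L\in\Pic^d(Y)$ be general and $W\subseteq\pi_*L$ a subsheaf of rank $w\geq1$. Then
$$
\mu(\pi_*L)-\mu(W)\geq(g-1)\Big(1-\frac{2w^2}{n}\Big).
$$
\end{Lem}

\begin{proof}
The right-hand side decreases with $w$, and $W$ contains a stable subbundle of slope at least $\mu(W)$. So it is enough to consider stable $W$. Since the $\pi_*L$ form a bounded family, only finitely many ranks and slopes can violate the inequality. We may thus assume that a general $\pi_*L$ contains a stable bundle of a fixed rank $w$ and slope $\lambda$.

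Stable bundles with these invariants depend on $m:=w^2(g-1)+1$ parameters. Hence there is one of them, say $W_0$, for which the closed set
$$
\{L\in\Pic^d(Y)\mid H^0(Y,\pi^*W_0^*\ox L)\neq0\}
$$
has an irreducible component $Z$ of codimension at most $m$. Since $Y$ generates its Jacobian, adding a variable point of $Y$ raises the dimension of any proper subvariety of a component of $\Pic(Y)$. So every line bundle of degree $d+m$ is of the form $L(D)$, with $L\in Z$ and $D$ effective.

We may now apply Lemma \ref{ray} with $T:=\pi^*W_0^*$ and $e:=d+m$, obtaining
$$
d+m-n\lambda\geq g_Y+1-w.
$$
By \eqref{slope}, this gives
$$
n\big(\mu(\pi_*L)-\lambda\big)\geq(g-1)(n-w^2)-(w-1)\geq(g-1)(n-2w^2).\qedhere
$$
\end{proof}

\begin{Thm}\label{ranks}
Assume $g\geq2$. Let $L\in\Pic^d(Y)$ be general, and $F\subset\pi_*L$ a subbundle of rank $k$, with $0<k<n$ and $\mu(F)\geq\mu(\pi_*L)$. Then
$$
\min(k,n-k)>(n/10)^{2/3}.
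$$
\end{Thm}

\begin{proof}
The dual of $\pi_*L$ is $\pi_*(\omega_{Y/X}\ox L^{-1})$, again the direct image of a general line bundle. It contains $(\pi_*L/F)^*$, which has rank $n-k$ and slope at least $-\mu(\pi_*L)$. So it is enough to bound $k$, that is, to show that $n<10k^{3/2}$.

If $k=1$, then Lemma \ref{gap} gives $n\leq2$. Suppose $k\geq2$, and put $w:=\lceil\sqrt{2k}\,\rceil$. Then $w\leq k$. Choose $W\subseteq F$ of rank $w$ satisfying \eqref{hirsch}. By Lemma \ref{gap},
$$
(g-1)\Big(1-\frac{2w^2}{n}\Big)<(g-1)\Big(1-\frac wk\Big)+\frac1w.
$$
Divide by $g-1$ and use that $1/w\leq w/(2k)$. We get $w/(2k)<2w^2/n$, that is, $n<4kw$. Finally, $w\leq\sqrt{2k}+1\leq\frac52\sqrt k$.
\end{proof}

\section{Stability}\label{crit}

\begin{Thm}\label{main}
Let $\pi\colon Y\to X$ be a map of curves of degree $n$, with $X$ of genus $g\geq1$. Then the following statements hold:
\begin{enumerate}
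\item If $\pi$ has no splitting, then the direct image of a general vector bundle on $Y$, of any rank and degree, is semistable. It is stable if $g\geq2$.
\item If $g\geq2$ and $\pi$ has no splitting of index $k$ with $(n/10)^{2/3}<k\leq n/2$, then the direct image of a general line bundle of any degree is stable.
\end{enumerate}
\end{Thm}

\begin{proof}
Polystability is a constructible condition. If $\pi$ has no splitting, then $\pi_*V$ is polystable for a general $V$ by Theorem \ref{split}, and in particular semistable. If $g\geq2$, it is also indecomposable by Proposition \ref{indec}, and hence stable. This proves Statement 1.

As for Statement 2, suppose $\pi_*L$ is not stable for a general $L$ of some degree. By Proposition \ref{indec}, it is not polystable. The first term of its canonical filtration has slope at least $\mu(\pi_*L)$; let $k$ be its rank. By Theorem \ref{split} there is a splitting of index $k$, and hence also one of index $n-k$. Both indices exceed $(n/10)^{2/3}$ by Theorem \ref{ranks}, and one of them is at most $n/2$.
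\end{proof}

\begin{Cor}\label{half}
If every generating map $Y\to J_X$ has degree larger than $ng/2$, then the conjecture holds for $\pi$. In particular, it holds if $g=1$ and $Y$ has no nonconstant map to $X$ of degree at most $n/2$.
\end{Cor}

\begin{proof}
If $\pi$ has a splitting, then it has one, $\varphi$, of index $k\leq n/2$. It is surjective, because $\varphi\pi^*=k$. By \eqref{degree}, the corresponding map $Y\to J_X$ has degree $\tr(\varphi\varphi^\dagger)\leq kg\leq ng/2$. So the hypothesis excludes splittings, and Theorem \ref{main} applies.
\end{proof}

When the group of homomorphisms is known, the condition becomes numerical. We record the case of rank 2.

\begin{Cor}
Assume that $\End(J_X)=\mathbb Z$, and that $\Hom(J_Y,J_X)$ has a basis consisting of the norm map $\nu$ and another homomorphism $\nu'$. Put $m:=\nu'\nu'^\dagger$ and $t:=\nu'\pi^*$. If $4(mn-t^2)>n^2$, then the conjecture holds for $\pi$.
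\end{Cor}

\begin{proof}
Suppose $\varphi=a\nu+b\nu'$ is a splitting of index $k$. Then $k=an+bt$, and $b\neq0$ because $0<k<n$. Also,
$$
n\,\varphi\varphi^\dagger=k^2+b^2(mn-t^2).
$$
So $\varphi\varphi^\dagger\leq k$ yields $mn-t^2\leq k(n-k)\leq n^2/4$, against the hypothesis.
\end{proof}

\end{document}
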